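\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newcommand*{\E}{\mathbb{E}}
\newcommand*{\cX}{\mathcal{X}}
\newcommand*{\cY}{\mathcal{Y}}
\newcommand*{\cM}{\mathcal{M}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\Hmin}{H_{\min}}
\newcommand*{\Hmax}{H_{\max}}
\newcommand*{\Qmin}{\bar H_{\min}}
\newcommand*{\Qmax}{\bar H_{\max}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Optimal Bounds on the Randomness of\\ Independent Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How far can the smooth entropies of $n$ independent samples from a
$d$-letter alphabet be from their Shannon entropy? And how much does side
information change the answer? The bound of Holenstein and Renner is tight
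up to a constant factor in the exponent. We find the optimal constant for
every $d$, and the exact worst-case exponent for every deviation. We also
prove a bound for quantum side information that holds for all $n$, has no
remainder term, and has the optimal constant. That constant is the largest
conditional entropy variance, which we determine up to an additive $O(1)$.
\end{abstract}

\section{Introduction}

\subsection{Smooth entropies}

The smooth entropies of Renner and Wolf~\cite{RW05} measure how much
uniform randomness a random variable yields and how far it can be
compressed. For independent repetitions they are close to the Shannon
entropy. When the distributions are unknown, one needs a bound on the
difference in terms of the alphabet size alone.

Logarithms are natural, and $\cX$ is an alphabet of size $d\ge2$. A
\emph{source} is a distribution $P$ of a pair $(X,Y)$ on $\cX\times\cY$,
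where $\cY$ is any finite set. We write $P_y$ for the distribution of $X$
given $Y=y$. The \emph{surprisal} $Z:=-\ln P(X|Y)$ has mean $H(X|Y)$.

\begin{definition}
With $\tilde P$ ranging over the nonnegative functions on $\cX\times\cY$
that satisfy $\|P-\tilde P\|_1\le\eps$, let
\begin{align*}
 \Hmax^\eps(X|Y)&:=\min_{\tilde P}\max_y\ \ln|\supp\tilde P(\cdot,y)|,\\
 \Hmin^\eps(X|Y)&:=\max_{\tilde P}\min_{x,\ y:\,P(y)>0}\
   \ln\frac{P(y)}{\tilde P(x,y)}.
\end{align*}
\end{definition}

For states on finite-dimensional quantum systems we use the customary
purified-distance versions~\cite{Tom16}, marked by a bar.

\begin{definition}
$\Qmin^\eps(A|B)_\rho$ is the largest $R$ such that
$\tilde\rho\le e^{-R}\,1_A\otimes\sigma_B$ for some state $\sigma_B$ and
some subnormalized state $\tilde\rho$ with
$\|\sqrt\rho\sqrt{\tilde\rho}\|_1^2\ge1-\eps^2$. If $C$ purifies
$\rho_{AB}$, then $\Qmax^\eps(A|B):=-\Qmin^\eps(A|C)$.
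\end{definition}

\subsection{Contributions of this paper}

Holenstein and Renner~\cite[Theorem~1]{HR11} showed that the smooth
entropies of a product of $n$ sources deviate from the Shannon entropy by
at most $n\delta$ in the unfavourable direction, for
\begin{equation}\label{eq:HR}
 \eps=e^{-n\delta^2/(2v)},\qquad v=\ln^2(d+3)/\ln2 .
\end{equation}

The best value of $v$ comes from a two-parameter family. For
$p\in[\frac1d,1]$ let $U_p:=(p,\frac{1-p}{d-1},\dots,\frac{1-p}{d-1})$. In
the \emph{erasure source} $S_{\theta,p}$, the variable $X$ is uniform and
$Y$ is an erasure symbol with probability $1-\theta$. Otherwise $Y$ equals
$X$ with probability $p$, and is a uniformly chosen other letter with
probability $1-p$. Its surprisal takes the values
\[
 \ln d,\quad \ln\tfrac1p,\quad \ln\tfrac{d-1}{1-p}
 \qquad\text{with probabilities}\qquad 1-\theta,\quad\theta p,\quad\theta(1-p).
\]
Put $V_d:=\max_{\theta,p}\Var_{S_{\theta,p}}(Z)$. We also need the constant
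\begin{equation}\label{eq:kappa}
 \kappa:=\max_{0<p\le1}\frac{p\ln p-(1-p)\ln(1-p)}{p}=0.1792\ldots
\end{equation}
The quotient has derivative $(2p+\ln(1-p))/p^2$, so the maximum is attained
at the positive root $p_*=0.7968\ldots$ of $1-p=e^{-2p}$.

\begin{theorem}\label{thm:main}
For every product of $n$ sources, not necessarily identical, and every
$\delta\ge0$,
\begin{align}
 \Hmax^\eps(X^n|Y^n)&\le H(X^n|Y^n)+n\delta,\label{eq:max}\\
 \Hmin^\eps(X^n|Y^n)&\ge H(X^n|Y^n)-n\delta,\label{eq:min}
\end{align}
where $\eps=e^{-n\delta^2/(2V_d)}$. Moreover,
\begin{equation}\label{eq:Vd}
 0\le V_d-\tfrac14\bigl(\ln(d-1)+\kappa\bigr)^2<1 .
\end{equation}
\end{theorem}

For no $d$ can $V_d$ be replaced by a smaller number in either inequality.
The exponent in~\eqref{eq:HR} improves by the factor $v/V_d$, which tends
to $4/\ln2\approx5.77$ as $d\to\infty$. For bits it is numerically about
$8.5$.

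If we allow exponents that are not quadratic in $\delta$, we can give the
exact answer for each $\delta$. For a source $P$ with $H=H(X|Y)$ let
\begin{align*}
 \Lambda^-_P(t)&:=\ln\E\,e^{-t(Z-H)}&&(t\ge0),\\
 \Lambda^+_P(t)&:=\ln\E\,e^{t(Z-H)}&&(0\le t<1),\\
 \Lambda^\circ_P(t)&:=\ln\E_y\|P_y\|_{1/(1+t)}-tH&&(t\ge0),
\end{align*}
where $\|R\|_\alpha=(\sum_xR(x)^\alpha)^{1/\alpha}$. For
$*\in\{-,+,\circ\}$ put
\[
 \Lambda^*(t):=\max_{\theta,p}\Lambda^*_{S_{\theta,p}}(t),\qquad
 E^*(\delta):=\sup_t\,\bigl(t\delta-\Lambda^*(t)\bigr).
\]

\begin{theorem}\label{thm:exp}
For every product of $n$ sources and every $\delta\ge0$,
inequality~\eqref{eq:max} holds with $\eps=e^{-nE^\circ(\delta)}$, and
inequality~\eqref{eq:min} holds with $\eps=e^{-nE^-(\delta)}$. The
surprisal $Z^n$ of the product satisfies
\[
 \Pr\bigl[\pm\bigl(Z^n-H(X^n|Y^n)\bigr)\ge n\delta\bigr]\le e^{-nE^\pm(\delta)} .
\]
Furthermore, $E^\circ(\delta),E^-(\delta)\ge\frac{\delta^2}{2V_d}$ and
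$E^+(\delta)\ge\frac{\delta^2}{2(V_d+\delta)}$.
\end{theorem}

For every $\delta\in(0,\ln d)$, each of these four error bounds is attained
up to a factor polynomial in $n$ (Theorem~\ref{thm:tight}).

Now let $A$ be a quantum system of dimension $d$, and let
\[
 V(A|B):=\tr\rho_{AB}(\ln\rho_{AB}-\ln\rho_B)^2-H(A|B)^2 .
\]
Write $W'_d$ for the supremum of $V(A|B)$ over all $B$ and all states. Write
$W_d$ for the supremum over the states that are classical on $A$.

\begin{theorem}\label{thm:quantum}
For every tensor product of $n$ such bipartite states and every
$\eps\in(0,1)$,
\begin{align*}
 \Qmax^\eps(A^n|B^n)&\le H(A^n|B^n)+\sqrt{2nW'_d\ln(2/\eps^2)},\\
 \Qmin^\eps(A^n|B^n)&\ge H(A^n|B^n)-\sqrt{2nW'_d\ln(2/\eps^2)}.
\end{align*}
If the states are classical on $A$, the second bound holds with $W_d$ in
place of $W'_d$. Moreover,
\begin{equation}\label{eq:Wd}
 \bigl(\ln(d-1)+\kappa\bigr)^2\le W'_d\le W_{d^2},\qquad
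 W_d\le\bigl(\tfrac12\ln d+\kappa\bigr)^2+16 .
\end{equation}
\end{theorem}

The constants $W_d$ and $W_d'$ are again optimal
(Theorem~\ref{thm:qtight}). We do not compute them exactly. Since $W_d$ is
nondecreasing in $d$, however, \eqref{eq:Wd} gives
\[
 W_d=(\tfrac12\ln d+\kappa)^2+O(1),\qquad W_d'=(\ln d+\kappa)^2+O(1).
\]
Thus the worst-case variance for a classical $d$-letter variable is
$(\frac12\ln d+c)^2+O(1)$, where $c=0$ without side
information~\cite{RW15}, $c=\kappa/2$ with classical side information, and
$c=\kappa$ with quantum side information.

Section~\ref{sec:products} proves the bounds. Section~\ref{sec:tight}
proves their optimality and the lower estimates in \eqref{eq:Vd}
and~\eqref{eq:Wd}.

\subsection{Related work and proof technique}

Without side information much is known. Reeb and Wolf~\cite{RW15} found the
largest variance of the surprisal, which is below $\frac14\ln^2(d-1)+1$.
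They also found the least relative entropy compatible with a given entropy
difference, which is the worst-case exponent in~\eqref{eq:max} for
identical sources with trivial $Y$. By~\eqref{eq:Vd}, their bounds do not
extend to side information when $d$ is large. Zhao~\cite{Zhao} proved tail
bounds with $v=2\ln^2d$ for $d\ge5$. Skorski~\cite{Sko17} improved
on~\eqref{eq:HR} for sources known to have nearly full entropy.

The extremality of $U_p$ at fixed entropy is
known~\cite{HT01,SI16,Sko17}. Sakai and Iwata~\cite{SI16} also studied the
joint range of $H(X|Y)$ and $\E_y\|P_y\|_\alpha$, and mixtures of $U_p$
with the uniform distribution appear there. Lemma~\ref{lem:reduce} is a
variant of these results, and we prove it in the form we need. The function
$\Lambda_P^\circ$ is a centred form of Gallager's function~\cite{Gal76}.

The quantum equipartition theorem is due to Tomamichel, Colbeck and
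Renner~\cite{TCR09}. Dupuis and Fawzi~\cite{DF19} expressed its second-order
term through the variance, at the price of a remainder term. They showed
$W_d\le\ln^2(2d+1)$ and $W_d'\le\ln^2(2d^2+1)$. The best earlier variance
bounds we know are those of Tan and Tan~\cite{TT26}:
\[
 W_d\le\operatorname{arcosh}^2\sqrt d,\qquad W'_d\le\operatorname{arcosh}^2d .
\]
For large $d$ they have $\ln2$ where the true constant is $\kappa$. For
moderate $d$ they are better than~\eqref{eq:Wd}, and they can be inserted
into Theorem~\ref{thm:quantum}.

Like~\cite{HR11}, we use Chernoff's method. We bound the second derivative
of the logarithmic moment generating function by the variance of a tilted
source, an idea used for log-concave densities by Fradelizi, Madiman and
Wang~\cite{FMW16}. With side information, the tilted variance is no longer
a rescaled variance of a surprisal. We deal with this by a sign-change
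argument in the classical case and by the Araki--Lieb--Thirring inequality
in the quantum case. The upper bound on $W_d$ comes from cutting a
purification in two with filters that respect its marginals.

\section{Smooth entropies of products}\label{sec:products}

\subsection{Moments of a single source}

Each of $\Var Z$ and $\Lambda_P^*(t)$ has the form
\begin{equation}\label{eq:form}
 \E_yN(P_y)-\bigl(\E_yH(P_y)\bigr)^2\qquad\text{or}\qquad
 \ln\E_yN(P_y)-\tau\,\E_yH(P_y).
\end{equation}
Here $\tau=\pm t$, and $N(R)$ is one of
\begin{equation}\label{eq:N}
 \sum_xR(x)\ln^2R(x),\qquad\sum_xR(x)^{1\mp t},\qquad\|R\|_{1/(1+t)} .
\end{equation}
Let $\cM$ be the weakly compact set of probability measures on
$[\frac1d,1]$. We extend \eqref{eq:form} to $\mu\in\cM$ by averaging over
$U_p$ with $p\sim\mu$. The source $S_{\theta,p}$ corresponds to the measure
with mass $1-\theta$ at $\frac1d$ and mass $\theta$ at $p$.

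\begin{lemma}\label{lem:reduce}
Let $t>0$. For each functional in~\eqref{eq:form}, the maximum over sources
equals the maximum over $\cM$, and every maximizer in $\cM$ corresponds to
an erasure source. In particular, $\Var_P Z\le V_d$ and
$\Lambda^*_P(t)\le\Lambda^*(t)$ for every source $P$.
\end{lemma}

\begin{proof}
Replace each $P_y$ by the $U_p$ of the same entropy. By
Lemma~\ref{lem:Up}, this does not decrease the functional. Now let $\mu$ be
a maximizer in $\cM$. The derivative of the functional at $\mu$ in the
direction of the point mass at $p$ is a positive multiple of
\[
 N(U_p)-\lambda H(U_p)-\lambda'
\]
for some constants $\lambda,\lambda'$. This derivative is nonpositive for
every $p$, and its $\mu$-average is zero. So $\mu$ is concentrated on the
maximizers of $N(U_p)-\lambda H(U_p)$. By Lemma~\ref{lem:onemax}, at most
one of them differs from $\frac1d$.
\end{proof}

Given $P$, $t$ and $*$, we define a random variable $T$ and a tilted source
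$Q$. For $*=\pm$ let $T:=\pm(Z-H)$. For $*=\circ$ let $Q_y$ be the
distribution proportional to $P_y^{1/(1+t)}$, and let
$T(x,y):=-\ln Q_y(x)-H$. In all three cases direct substitution gives
\begin{equation}\label{eq:tilt}
 \E_P\,e^{tT}=e^{\Lambda_P^*(t)},\qquad\text{so that}\qquad
 Q:=P\,e^{tT-\Lambda^*_P(t)}
\end{equation}
is a source. For $*=\circ$ its conditional distributions are the $Q_y$.

\begin{lemma}\label{lem:quad}
For every source, $(\Lambda_P^*)'(t)=\E_QT$, and
\[
 \Lambda^-_P(t)\le\tfrac12V_dt^2,\qquad
 \Lambda^\circ_P(t)\le\tfrac12V_dt^2,\qquad
 \Lambda^+_P(t)\le\frac{V_dt^2}{2(1-t)} .
\]
All three functions are convex and equal $\frac12t^2\Var_PZ+O(t^3)$ near
zero.
\end{lemma}

\begin{proof}
For $*=\pm$ the first two derivatives are $\E_QT$ and $\Var_QT$, as for any
cumulant generating function. For $*=\circ$ put
$\phi_y(t):=\ln\|P_y\|_{1/(1+t)}$. Then $\phi_y'=H(Q_y)$ and
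$\phi_y''=\frac1{1+t}\Var_{Q_y}(\ln Q_y)$, and $Q(y)$ is proportional to
$P(y)e^{\phi_y}$. Hence $(\Lambda_P^\circ)'=\E_QT$ and
\[
 (\Lambda_P^\circ)''=\Var_Q\bigl(H(Q_y)\bigr)
 +\frac{\E_Q\Var_{Q_y}(\ln Q_y)}{1+t}.
\]
This gives convexity and the expansion at zero. By the law of total
variance, the last expression is at most the variance of the surprisal of
the source $Q$. So it is at most $V_d$, and integrating twice gives the
bound on $\Lambda^\circ_P$. Jensen's inequality gives
$\Lambda^+_P(t)\le(1-t)\Lambda_P^\circ(\frac t{1-t})$, which implies the
bound on $\Lambda_P^+$.

To bound $\Lambda_P^-$, take a source of variance $V_d$ and call its
conditional entropy $c$. Mix it with an arbitrary source $P$, giving $P$
weight $\eta$ and recording in $Y$ which source was used. The mixture has
variance
\[
 (1-\eta)V_d+\eta\,\E_P(Z-c)^2-O(\eta^2),
\]
and this cannot exceed $V_d$. Therefore $g(z):=(z-c)^2-V_d$ satisfies
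$\E_Pg(Z)\le0$ for every source $P$. A deterministic source shows that
$g(0)\le0$. So there is $z_0\ge0$ with $g\le0$ on $[0,z_0]$ and $g\ge0$ on
$[z_0,\infty)$. Then $g(z)e^{-tz}\le g(z)e^{-tz_0}$ for all $z\ge0$, whence
$\E_P[g(Z)e^{-tZ}]\le0$. With $Z$ still denoting the surprisal of $P$, we
get
\[
 (\Lambda_P^-)''(t)=\Var_QZ\le\E_Q(Z-c)^2\le V_d .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Vup}
With $b:=\frac12(\ln(d-1)+\kappa)$ we have $V_d<b^2+1$.
\end{lemma}

\begin{proof}
It suffices to bound $\E(Z-b+\kappa)^2$ for each distribution $U_p$. With
$q=1-p$, this expectation is
\begin{multline*}
 p(b-\kappa+\ln p)^2+q(b-\ln q)^2\\
 =b^2+2b\,[\,p\ln p-q\ln q-\kappa p\,]+p(\kappa-\ln p)^2+q\ln^2q .
\end{multline*}
The bracket is nonpositive by~\eqref{eq:kappa}. The function $z\ln^2z$ is
at most $4/e^2$ on $[0,1]$ and at most $\frac12\ln^22$ on $[\frac12,1]$. So
the last two terms add up to at most
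$\kappa^2+2\kappa/e+4/e^2+\frac12\ln^22<1$.
\end{proof}

\subsection{From moments to smooth entropies}

\begin{proof}[Proof (of Theorems~\ref{thm:main} and~\ref{thm:exp})]
Fix $*$ and $t$, and let $T_i$ be the variable $T$ of the $i$th source.
Independence, \eqref{eq:tilt} and Lemma~\ref{lem:reduce} give
\[
 \Pr\Bigl[\sum_iT_i\ge n\delta\Bigr]\le e^{-n(t\delta-\Lambda^*(t))}.
\]
For $*=\pm$ these are the tail bounds. Let $\tilde P$ be the product
distribution with this event set to zero.

For $*=-$, every remaining pair has conditional probability at most
$e^{-H(X^n|Y^n)+n\delta}$. This gives~\eqref{eq:min}. For $*=\circ$, every
remaining pair satisfies
$\prod_iQ_{i,y_i}(x_i)\ge e^{-H(X^n|Y^n)-n\delta}$. For fixed
$(y_1,\dots,y_n)$ these products sum to at most one, so at most
$e^{H(X^n|Y^n)+n\delta}$ strings remain. This gives~\eqref{eq:max}.

Optimizing over $t$ yields the exponents $E^*(\delta)$. Their lower bounds
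follow from Lemma~\ref{lem:quad}, with $t=\delta/V_d$ for $*=-,\circ$ and
$t=\delta/(V_d+\delta)$ for $*=+$. This also gives the value of $\eps$ in
Theorem~\ref{thm:main}. The estimate~\eqref{eq:Vd} is Lemma~\ref{lem:Vup}
together with Lemma~\ref{lem:lower} below.
\end{proof}

\subsection{Quantum side information}\label{sec:quantum}

Let $\psi$ be a unit vector on $ABC$ that purifies $\rho=\rho_{AB}$. Let
$\beta$ and $\gamma$ be its marginals on $B$ and $C$, and restrict these
spaces to the supports. The role of the surprisal is played by the
observable
\[
 Z:=\ln\beta-\ln\gamma ,
\]
measured in the state $\psi$. Since $(\ln\gamma)\psi=(\ln\rho)\psi$, its
mean is $H(A|B)$ and its variance is $V(A|B)$. For unnormalized positive
operators we write $D(F\|G):=\tr F(\ln F-\ln G)$.

\begin{lemma}\label{lem:Wup}
We have $W_d\le(\frac12\ln d+\kappa)^2+16$ and $W'_d\le W_{d^2}$.
\end{lemma}

\begin{proof}
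Let $\rho$ be classical on $A$. Choose $\psi=\sum_x|x\rangle\otimes\psi_x$
with $\psi_x\in B\otimes C_x$ and $C=\bigoplus_xC_x$. Put
\[
 L:=\tfrac12\ln d,\qquad a:=L+\kappa,\qquad Z_0:=Z-L,\qquad\Delta:=|Z_0|-a .
\]
If $\Pi$ projects onto the support of $\rho$, then
$\E e^Z=\tr\Pi(1\otimes\beta)\le d$. Since $\rho\le1\otimes\beta$, also
$\E e^{-Z}=\tr\rho^2(1\otimes\beta^{-1})\le1$. So $\E e^{\pm Z_0}\le e^L$,
and
\begin{equation}\label{eq:tail}
 \E\,e^\Delta\le2e^{-\kappa}.
\end{equation}

\emph{Two filters.} The function $\varphi(z):=(1-|z|/a)_+$ is the
characteristic function of a probability measure $\nu$, the Fej\'er
distribution. Let
\[
 \xi_\pm:=\varphi(Z_0\mp a)\,\psi=\int e^{\mp ias}\psi_s\,d\nu(s),
 \qquad\psi_s:=e^{isZ_0}\psi .
\]
Because $\varphi(2a)=0$, the functions $e^{\pm ias}$ are orthonormal in
$L^2(\nu)$. Bessel's inequality therefore gives
\[
 |\xi_+\rangle\langle\xi_+|+|\xi_-\rangle\langle\xi_-|
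 \le\int|\psi_s\rangle\langle\psi_s|\,d\nu(s).
\]
Up to a phase, $e^{isZ_0}$ is $\beta^{is}\otimes\gamma^{-is}$, so every
$\psi_s$ has marginals $\beta$ and $\gamma$. Hence the marginals
$\beta_\pm,\gamma_\pm$ of $\xi_\pm$ satisfy
\begin{equation}\label{eq:bessel}
 \beta_++\beta_-\le\beta,\qquad\gamma_++\gamma_-\le\gamma .
\end{equation}
Put $m_\pm:=\|\xi_\pm\|^2$ and $m_0:=1-m_+-m_-=\E[1-\varphi(\Delta)^2]$.

\emph{An entropy estimate.} With $H(F)=-\tr F\ln F$,
\[
 \langle\xi_\pm|Z|\xi_\pm\rangle=H(\gamma_\pm)-H(\beta_\pm)
 +D(\gamma_\pm\|\gamma)-D(\beta_\pm\|\beta).
\]
The operator $Z$ preserves each $B\otimes C_x$, so the $AB$-marginal of
$\xi_\pm$ is classical on $A$. The difference $H(\gamma_\pm)-H(\beta_\pm)$
is $m_\pm$ times the conditional entropy of the normalized marginal. It thus
lies in $[0,2Lm_\pm]$. Use the upper limit for $\xi_+$ and the lower limit
for $\xi_-$, and subtract:
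\begin{align*}
 \E\bigl[(|Z_0|-L)\varphi(\Delta)^2\bigr]
 &\le\bigl[D(\beta_-\|\beta)-D(\beta_+\|\beta)\bigr]
   +\bigl[D(\gamma_+\|\gamma)-D(\gamma_-\|\gamma)\bigr]\\
 &\le(\kappa m_-+m_0)+(\kappa m_++m_0).
\end{align*}
The last step uses \eqref{eq:bessel} and Lemma~\ref{lem:relent}.
Equivalently,
$\E[\Delta\,\varphi(\Delta)^2]\le2\,\E[1-\varphi(\Delta)^2]$.

\emph{The variance.} It follows that
\[
 V(A|B)\le\E Z_0^2=a^2+\E[2a\Delta+\Delta^2]\le a^2+\E\,h(\Delta),
\]
where $h(u):=u^2+2a(u+2)(1-\varphi(u)^2)$. Always $\Delta\ge-a$. For
$-a\le u\le-2$ we have $1-\varphi(u)^2\ge|u|/a$, so
$h(u)\le4|u|-u^2\le4$. For $u\ge-2$ we have $1-\varphi(u)^2\le2|u|/a$. This
gives $h(u)\le8|u|-3u^2\le\frac{16}3$ on $[-2,0]$, and
$h(u)\le5u^2+8u\le6e^u$ for $u\ge0$. By~\eqref{eq:tail},
$\E\,h(\Delta)\le\frac{16}3+12e^{-\kappa}<16$.

Finally, let $\rho$ be arbitrary, and let $U_x$ run over the $d^2$ Weyl
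unitaries on $A$. The state
$d^{-2}\sum_x|x\rangle\langle x|\otimes U_x\rho U_x^*$ has $AB$-marginal
$d^{-1}1\otimes\rho_B$. Hence its variance $V(X|AB)$ equals $V(A|B)_\rho$,
and $W'_d\le W_{d^2}$.
\end{proof}

The sandwiched R\'enyi divergence and conditional entropy are
\[
 D_\alpha(\rho\|\tau):=\frac1{\alpha-1}\ln\tr
 \bigl(\tau^{\frac{1-\alpha}{2\alpha}}\rho\,\tau^{\frac{1-\alpha}{2\alpha}}\bigr)^\alpha,
 \qquad
 H_\alpha(A|B):=-\inf_{\sigma_B}D_\alpha(\rho\|1\otimes\sigma_B),
\]
where $\sigma_B$ ranges over states. We use four published facts.
\begin{enumerate}
\item[(F1)] For $F,G\ge0$, $r\ge1$ and $q>0$, we have
$\tr(GFG)^{rq}\le\tr(G^rF^rG^r)^q$ \cite{Ara90}.
\item[(F2)] For a state $\omega>0$, as $\alpha\to1$ from either
side~\cite{LT15},
\[
 D_\alpha(\omega\|1\otimes\omega_B)
 =-H(A|B)_\omega+\tfrac{\alpha-1}2V(A|B)_\omega+o(\alpha-1).
\]
\item[(F3)] For $\alpha>1$, let $\sigma$ attain the infimum defining
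$H_\alpha$, and let
$M=\sigma^{\frac{1-\alpha}{2\alpha}}\rho\,\sigma^{\frac{1-\alpha}{2\alpha}}$.
Then $M^\alpha/\tr M^\alpha$ has $B$-marginal $\sigma$ \cite[Lemma~5]{HT16}.
\item[(F4)] For $\alpha>1$ and $0<\eps<1$, we have
$\Qmin^\eps(A|B)\ge H_\alpha(A|B)-\frac{\ln(2/\eps^2)}{\alpha-1}$
\cite[Chapter~6]{Tom16}.
\end{enumerate}

\begin{lemma}\label{lem:renyi}
Let $W:=W_d$ if $\rho$ is classical on $A$, and $W:=W_d'$ otherwise. For
all $\alpha>1$,
\[
 H(A|B)-H_\alpha(A|B)\le W\Bigl(1-\frac{\ln\alpha}{\alpha-1}\Bigr)
 \le\frac{\alpha-1}2\,W .
\]
\end{lemma}

\begin{proof}
For $t<1$ put
\[
 F_\rho(t,\sigma):=\ln\bigl\|\sigma^{-t/2}\rho\,\sigma^{-t/2}\bigr\|_{1/(1-t)}
 =t\,D_{1/(1-t)}(\rho\|1\otimes\sigma).
\]
For $t\in[0,1)$ let $G(t):=\inf_\sigma F_\rho(t,\sigma)$, which equals
$-tH_{1/(1-t)}(A|B)$. The norm is monotone in $\rho$. So we may replace
$\rho$ by its mixture with a small multiple of the identity and pass to the
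limit afterwards. Assume, then, that $\rho\ge\lambda1$ with $\lambda>0$.

We have $F_\rho(t,\sigma)\ge\ln\lambda+t\ln\|\sigma^{-1}\|_\infty$ and
$\ln\|\rho\|_{1/(1-t)}\le G(t)\le t\ln\dim B$. For $t$ bounded away from
zero, the infimum is therefore attained in a fixed compact set of positive
definite states. It also follows that $G$ is continuous on $[0,1)$, with
$G(0)=0$.

Fix $t\in(0,1)$ and a minimizer $\sigma$, and let $r:=1/(1-t)$. Define the
state $\omega>0$ by
\[
 \sigma^{-t/2}\rho\,\sigma^{-t/2}=e^{G(t)}\omega^{1/r}.
\]
By (F3), $\omega_B=\sigma$. If $\rho$ is classical on $A$, so is $\omega$.
Hence $V(A|B)_\omega\le W$. For small $s$ of either sign let $q:=1/(1-rs)$,
so that $rq=1/(1-t-s)$. Using $\sigma$ as a candidate at $t+s$, and then
(F1) and (F2), we obtain
\begin{align*}
 G(t+s)-G(t)
 &\le\frac1{rq}\ln\tr\bigl(\sigma^{-s/2}\omega^{1/r}\sigma^{-s/2}\bigr)^{rq}\\
 &\le\frac1{rq}\ln\tr\bigl(\sigma^{-rs/2}\omega\,\sigma^{-rs/2}\bigr)^{q}
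 =\frac1r\,F_\omega(rs,\omega_B)\\
 &=-sH(A|B)_\omega+\tfrac12rs^2\,V(A|B)_\omega+o(s^2).
\end{align*}
Adding the inequalities for $s$ and $-s$ gives
\[
 \limsup_{s\to0}\frac{G(t+s)+G(t-s)-2G(t)}{s^2}\le\frac W{1-t}.
\]
The function $k(t):=t+(1-t)\ln(1-t)$ has $k(0)=k'(0)=0$ and $k''=1/(1-t)$.
So $G-Wk$ is continuous with nonpositive upper symmetric second derivative,
and is therefore concave. It vanishes at zero, and
$G(s)\le F_\rho(s,\rho_B)=-sH(A|B)+o(s)$. Concavity now gives
$G(t)-Wk(t)\le-tH(A|B)$.

For $t=1-1/\alpha$ we have $k(t)/t=1-\frac{\ln\alpha}{\alpha-1}$, which
proves the first inequality. The second follows from
$\ln(1+u)\ge u-u^2/2$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:quantum})]
The divergence $D_\alpha$ is additive on tensor products. Restricting
$\sigma$ to product states and applying (F4) and Lemma~\ref{lem:renyi}
gives
\[
 \Qmin^\eps(A^n|B^n)\ge H(A^n|B^n)-\frac{\alpha-1}2\,nW
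 -\frac{\ln(2/\eps^2)}{\alpha-1}.
\]
Take $\alpha-1=\sqrt{2\ln(2/\eps^2)/(nW)}$. For the max-entropy, apply this
to the states $\rho_{A_iC_i}$ and use $H(A_i|C_i)=-H(A_i|B_i)$. The
estimates~\eqref{eq:Wd} are Lemmas~\ref{lem:Wup} and~\ref{lem:lower}.
\end{proof}

\section{On the Optimality of the Bounds}\label{sec:tight}

We begin with two explicit families of large variance.

\begin{lemma}\label{lem:lower}
We have $V_d\ge\frac14(\ln(d-1)+\kappa)^2$ and $W'_d\ge(\ln(d-1)+\kappa)^2$.
\end{lemma}

\begin{proof}
Let $k:=d-1$ and $w:=(1-p_*)/p_*<1$. In $S_{\theta,p_*}$ with
$\theta=1/(2p_*)$, the event $Y=X$ has probability $\frac12$, and on it
$Z=-\ln p_*$. On its complement the mean of $Z$ is
\[
 w\ln\frac k{1-p_*}+(1-w)\ln d\ \ge\ \ln k-w\ln(1-p_*).
\]
The two conditional means differ by at least $\ln k+\kappa$. The variance
is at least a quarter of the square of this difference.

For the quantum bound take the complete $k$-ary tree of depth $J$. Colour
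its edges with $d$ colours so that edges sharing a vertex get different
colours. Give each edge between depths $j$ and $j+1$ the weight
$w^j/k^{j+1}$, and take two copies of the weighted tree. In the first copy,
vertices of even depth label basis vectors of $B$ and vertices of odd depth
label basis vectors of $C$. In the second copy the roles are exchanged. Let
\[
 \psi\ \propto\ \sum_{e=\{b,c\}}\sqrt{\mathrm{weight}(e)}\;
 |\mathrm{colour}(e)\rangle_A|b\rangle_B|c\rangle_C .
\]
Since the colouring is proper, $\beta$ and $\gamma$ are diagonal. The entry
at a vertex is proportional to the total weight of its edges. This total is
$1$ at a root and $(1+w)w^{j-1}/k^j$ at depth $0<j<J$.

Hence $Z=\pm\ln\frac k{1+w}$ on the edges at a root, and $Z=\pm\ln\frac kw$
on all other edges except those at the leaves. As $J\to\infty$, these two
classes have probabilities tending to $1-w$ and $w$. So
\[
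 \liminf_{J\to\infty}\E|Z|\ge\ln k-(1-w)\ln(1+w)-w\ln w=\ln k+\kappa .
\]
By symmetry $\E Z=0$, and therefore $V(A|B)\ge(\E|Z|)^2$.
\end{proof}

Next we turn to the classical exponents. By the \emph{errors of type $*$}
we mean the tail probability for $*=\pm$, the least $\eps$ for which
\eqref{eq:min} holds for $*=-$, and the least $\eps$ for which
\eqref{eq:max} holds for $*=\circ$.

\begin{lemma}\label{lem:converse}
Let $t>0$ and $\delta:=(\Lambda^*_P)'(t)>0$. For large $n$, the errors of
type $*$ of $P^n$ are at least
$n^{-O(1)}e^{-n(t\delta-\Lambda_P^*(t))}$.
\end{lemma}

\begin{proof}
Take $T$ and $Q$ from~\eqref{eq:tilt}, so that $\E_QT=\delta$. The variable
$T$ is not constant, since otherwise $Q=P$ and $\E_QT=0$. By the
Berry--Esseen theorem there is a constant $K$ such that the event
\[
 \cG:=\Bigl\{\ln n\le\sum_iT_i-n\delta\le\ln n+K\Bigr\}
\]
has $Q^n(\cG)\ge n^{-1/2}$ for large $n$. On $\cG$ we have, pointwise,
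\[
 P^n\ge(ne^K)^{-t}\,e^{-n(t\delta-\Lambda_P^*(t))}\,Q^n .
\]
This proves the claim for the tail probabilities.

For $*=-$, a function $\tilde P$ witnessing~\eqref{eq:min} is at most
$P^n/n$ on $\cG$. Thus $\eps\ge(1-\frac1n)P^n(\cG)$.

For $*=\circ$, each pair in $\cG$ has conditional $Q^n$-probability at most
$e^{-n(H+\delta)}/n$. If $\tilde P$ witnesses~\eqref{eq:max}, then
$Q^n(\cG\cap\supp\tilde P)\le\frac1n$. So $\cG\setminus\supp\tilde P$ has
$Q^n$-probability at least $n^{-1/2}-n^{-1}$, while its $P^n$-probability is
at most $\eps$. The pointwise bound finishes the proof.
\end{proof}

\begin{theorem}\label{thm:tight}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] For every $*$ and every $\delta\in(0,\ln d)$ there is an erasure
source $S$ such that, for large $n$, the errors of type $*$ of $S^n$ are at
least $n^{-O(1)}e^{-nE^*(\delta)}$.
\item[(b)] If $V_d$ is replaced by a smaller positive number in
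Theorem~\ref{thm:main}, both \eqref{eq:max} and \eqref{eq:min} become false.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The concave function $t\delta-\Lambda^*(t)$ is positive for small $t>0$,
by Lemma~\ref{lem:quad}. It is negative near the right end of its domain.
To see this for $*=+,\circ$, take a source with trivial $Y$, full support
and $H<\ln d-\delta$; it has $\Lambda_P^*(t)/t\to\ln d-H$. For $*=-$, take
$S_{\theta,1}$ with $\theta>0$ and $(1-\theta)\ln d>\delta$; it has
$\Lambda^-_P(t)/t\to(1-\theta)\ln d$. So the supremum $E^*(\delta)$ is
attained at an interior point $t_0$.

The function $t\delta-\Lambda^*_\mu(t)$ is continuous and convex in
$\mu\in\cM$, by~\eqref{eq:form}. It is concave in $t$, by
Lemma~\ref{lem:quad} and approximation of $\mu$ by finitely supported
measures. Sion's minimax theorem~\cite{Sio58} gives $\mu\in\cM$ with
\[
 \sup_t\bigl(t\delta-\Lambda_\mu^*(t)\bigr)=E^*(\delta)
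 =t_0\delta-\Lambda^*(t_0).
\]
Hence $\Lambda^*_\mu(t_0)\ge\Lambda^*(t_0)$. By Lemma~\ref{lem:reduce},
equality holds and $\mu$ corresponds to an erasure source $S$. The supremum
on the left is then attained at $t_0$, so $(\Lambda_S^*)'(t_0)=\delta$. Now
apply Lemma~\ref{lem:converse}.

(b) Take a source $P$ of variance $V_d$ and a small $t>0$. By
Lemma~\ref{lem:quad}, $\delta:=(\Lambda_P^*)'(t)=V_dt+O(t^2)$ and
$t\delta-\Lambda^*_P(t)=\frac{\delta^2}{2V_d}(1+O(t))$.
Lemma~\ref{lem:converse} excludes every smaller constant.
\end{proof}

The last proof is a second-order converse in the manner of Tomamichel and
Hayashi~\cite{TH13}.

\begin{theorem}\label{thm:qtight}
None of the three entropy bounds of Theorem~\ref{thm:quantum} remains true
if $W_d$ or $W'_d$ is replaced by a smaller number.
\end{theorem}

\begin{proof}
By duality it suffices to treat the min-entropy. Fix a state with
$V:=V(A|B)>0$ and fix $\eps<\frac14$. Let $\psi,\beta,\gamma,Z$ refer to
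$n$ copies of the state. Choose $x$ such that the standard normal tail
beyond $x$ is $4\eps^2$, and put $R':=nH(A|B)-x\sqrt{nV}$. By the central
limit theorem, $\Pr[Z\le R']\to4\eps^2$.

Let $\tilde\rho\le e^{-R}1\otimes\sigma$ attain $R=\Qmin^\eps(A^n|B^n)$. By
Uhlmann's theorem it has a purification $\tilde\psi$, possibly on a larger
space $C$, with $\|\psi-\tilde\psi\|^2\le2\eps^2$. For each eigenvalue $b>0$
of $\beta$, with eigenprojector $\Pi_b$, define two projectors:
\begin{itemize}
\item $\Pi'_b\le\Pi_b$ projects onto the eigenvectors of $\Pi_b\sigma\Pi_b$
with eigenvalue at most $nb$;
\item $\Gamma_b$ projects onto the eigenvectors of $\gamma$ with eigenvalue
at least $be^{-R'}$.
\end{itemize}
Let $\Theta:=\sum_b\Pi_b'\otimes\Gamma_b$. Since
$\tr\beta(\Pi_b-\Pi_b')\le\frac1n\tr\Pi_b\sigma$, we have
\[
 \|\Theta\psi\|^2\ge\Pr[Z\le R']-\tfrac1n\ge3\eps^2
\]
for large $n$. Hence $\|\Theta\tilde\psi\|\ge(\sqrt3-\sqrt2)\eps$.

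On the other hand, the $C$-marginal of $\Pi'_b\tilde\psi$ has norm
$\|\Pi_b'\tilde\rho\,\Pi'_b\|_\infty\le nbe^{-R}$, and $\Gamma_b$ has rank
at most $e^{R'}/b$. There are only polynomially many eigenvalues $b$, so
$\|\Theta\tilde\psi\|^2\le n^{O(1)}e^{R'-R}$. Thus
\[
 \Qmin^\eps(A^n|B^n)\le nH(A|B)-x\sqrt{nV}+O(\ln n).
\]
As $\eps\to0$ we have $x^2\sim2\ln(2/\eps^2)$. Any valid constant is
therefore at least $V$, for every state in the class under consideration.
\end{proof}

\appendix

\section{Properties of the distributions $U_p$}

Let $N$ be one of the functions in~\eqref{eq:N}, with $t>0$. Write $k:=d-1$
and $r:=(1-p)/k$.

\begin{lemma}\label{lem:Up}
If $R$ is a distribution on $\cX$ with $H(R)=H(U_p)$, then
$N(R)\le N(U_p)$.
\end{lemma}

\begin{proof}
We may assume $0<r<p$. Since $H(R)\le H(U_{\max R})$ and $H(U_p)$ is
strictly decreasing in $p$, we have $\max R\le p$. It suffices to compare
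$\sum_xf(R(x))$ for $f(z)=z\ln^2z$ and for $f(z)=z^\alpha$ with
$0<\alpha\ne1$. In both cases $zf''(z)$ is strictly increasing.

As $z\ln z$ is strictly convex, we can choose $c_0,c_1,c_2$ such that
\[
 g(z):=f(z)-c_0-c_1z-c_2z\ln z
\]
satisfies $g(r)=g'(r)=g(p)=0$. Then $zg''(z)$ is strictly increasing and
$\int_r^p(p-z)g''(z)\,dz=0$. So for some $z_0\in(r,p)$, the function $g$ is
concave on $[0,z_0]$ and convex on $[z_0,p]$. It follows that $g\le0$ on
$[0,p]$. Therefore $\sum_xf(R(x))\le c_0d+c_1-c_2H(R)$, with equality for
$U_p$.
\end{proof}

\begin{lemma}\label{lem:onemax}
For every real $\lambda$, at most one point of $(\frac1d,1]$ maximizes
$N(U_p)-\lambda H(U_p)$ over $[\frac1d,1]$.
\end{lemma}

\begin{proof}
Let $x:=\ln(p/r)$, which increases from $0$ to $\infty$ with $p$. Since
$\frac d{dp}H(U_p)=-x$, the function in the lemma has derivative
$x(m+\lambda)$, where $m:=\frac1x\frac d{dp}N(U_p)$. We show that $m$ first
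strictly increases and then strictly decreases, where either phase may be
empty. The function in the lemma then strictly decreases, increases and
decreases in turn, again with possibly empty phases. This implies the claim.

For $N=\sum R\ln^2R$ we get $m=2+\ln(pr)$, which is strictly concave in $p$.

For $N=\|R\|_{1/(1+t)}$ and $y:=x/(1+t)$ we get
\[
 m=-\frac t{1+t}\,(e^y+k)^t\int_0^1e^{-uty}\,du ,
\]
so $\ln(-m)$ is strictly convex in $y$.

For $N=\sum R^{1+s}$ with $-1<s\ne0$ we get
\[
 m=s(1+s)(e^x+k)^{-s}\int_0^1e^{usx}\,du .
\]
Since $sm>0$, the derivative $dm/dx$ has the sign of
\begin{equation}\label{eq:sign}
 \ell(sx)-x+\ln k,\qquad\text{where}\quad
 \ell(y):=\ln\frac{\int_0^1ue^{uy}\,du}{\int_0^1(1-u)e^{uy}\,du}.
\end{equation}
The function $\ell$ is increasing. So for $s<0$, \eqref{eq:sign} is strictly
decreasing in $x$, and we are done. For $s>0$ note that \eqref{eq:sign} is
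nonnegative at $x=0$. It therefore suffices to show that $\ell$ is strictly
concave on $(0,\infty)$.

With $A(y):=e^y-1-y$ we have
\[
 \ell(y)=y+\ln A(-y)-\ln A(y),\qquad(\ln A)''(y)=-\frac{e^yA(-y)}{A(y)^2}.
\]
Thus $\ell''(y)<0$ is equivalent to $e^{-y/3}A(y)>e^{y/3}A(-y)$. For $y=3u$,
the difference of the two sides is $2\cosh u\,(2\sinh u+\tanh u-3u)$. The
last factor vanishes at zero. Its derivative $2\cosh u+\cosh^{-2}u-3$ is
positive for $u>0$, by the inequality of arithmetic and geometric means.
\end{proof}

\section{A Difference of Relative Entropies}

For $0\le F\le\beta$, the integral formula of Frenkel~\cite{Fre23} reads
\begin{equation}\label{eq:frenkel}
 D(F\|\beta)=\tr(F-\beta)+\int_0^1\tr(u\beta-F)_+\,\frac{du}u .
\end{equation}
We use it to replace operators by a scalar measure, as in the layer cake
representations of~\cite{LHC25}.

\begin{lemma}\label{lem:relent}
If $F,G\ge0$ and $F+G\le\beta$, then
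\[
 D(F\|\beta)-D(G\|\beta)\le\kappa\tr F+\tr(\beta-F-G).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:frenkel}, $D(G\|\beta)-\tr G$ does not increase when $G$ is
increased. So it suffices to treat $G=\beta-F$.

The function $u\mapsto\tr(u\beta-F)_+$ is convex. It vanishes for $u\le0$
and equals $u\tr\beta-\tr F$ for $u\ge1$. Hence it equals
$\int(u-z)_+\,d\mu(z)$ for a positive measure $\mu$ on $[0,1]$ with total
mass $\tr\beta$ and first moment $\tr F$. Using $\tr M_+=\tr M+\tr(-M)_+$,
we also find
\[
 \tr(u\beta-G)_+=\tr\bigl(F-(1-u)\beta\bigr)_+
 =\int\bigl(u-(1-z)\bigr)_+\,d\mu(z).
\]
Since $\int_0^1(u-z)_+\frac{du}u=1-z+z\ln z$, formula~\eqref{eq:frenkel}
gives
\[
 D(F\|\beta)-D(G\|\beta)=\int\bigl[z\ln z-(1-z)\ln(1-z)\bigr]\,d\mu(z).
\]
By~\eqref{eq:kappa}, this is at most $\kappa\int z\,d\mu=\kappa\tr F$.
\end{proof}

\end{document}
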